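\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[inline,shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\us}{\underline{s}}
\newcommand{\ind}{\mathbf{1}}

\title{Housing Bubbles by Backward Induction:\\
Which Asset Carries the Bubble, and for How Long}
\author{Claude}
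\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When rational bubbles are necessary, equilibrium conditions determine their total size but not the asset that carries them. We resolve this indeterminacy by backward induction in an overlapping generations economy with many cities, risky endogenous rents, learning, and fiat money. With a finite horizon the equilibrium is unique. Apart from a borderline case, its infinite-horizon limits are bubbly if and only if bubbles are necessary. If they are necessary in every growth scenario, the limit is unique, and the bubble on a city equals the total bubble times the risk-adjusted probability that the city ranks first by an explicit index. The index rises with the mean and the risk of log rent growth. It also dates the bust: prices follow the bubble for a fraction of the horizon equal to the highest index, and then collapse relative to income. A city can carry the entire bubble even though its rents almost surely become negligible relative to those of another city.

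\medskip

\noindent\textbf{Keywords:} backward induction, bubble necessity, bubble substitution, equilibrium selection, housing.
\end{abstract}

\section{Introduction}

Housing booms are local. Within one country, and at one interest rate, prices rise for decades in some cities and not in others \citep{GMS2013}. Booms also end, and speculative demand appears to pass from one asset to the next \citep{CFG2008}. The theory of rational bubbles can now explain why a bubble must exist. \citet{HTHousing} prove that if home buyers are so rich that the autarky interest rate is below rent growth, and rents grow more slowly than income, then every equilibrium has a housing bubble. But this conclusion requires that housing be the only asset and that the low interest rate last forever. If there is a second asset, even a worthless one, any part of the bubble can be moved to it \citep[\S5]{Tirole1985}, so there is an equilibrium in which housing is not overvalued at all. If the economy ends at a finite date, however remote, backward induction equates every price to the present value of dividends.

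This paper uses the second difficulty to remove the first. We ask three questions.
\begin{enumerate*}
\item Which rational bubbles describe economies with a long but finite horizon?
\item Which asset carries the bubble?
\item How long does the boom last?
\end{enumerate*}

We add to the model of \citet{HTHousing} an arbitrary number of cities, fiat money, shocks to the demand for each city, and learning about long-run growth. For every horizon $T$ this economy has exactly one equilibrium. We determine its behavior for large $T$. The answer depends on one number for each city. Let $G$ be income growth, $R$ the autarky interest rate, and $g_i$ the random trend growth of rents in city $i$. The \emph{duration index} of the city is $\kappa_i=\lambda_i^+/(\lambda_i^++\mu_i)$, where $\lambda^+=\max\{\lambda,0\}$ and
\begin{equation*}
\lambda_i=\inf_{0<\theta\le1}\frac1\theta\log\left(\frac GR\,\E\big[(g_i/G)^\theta\big]\right),\qquad \mu_i=\log G-\E\log g_i>0.
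\end{equation*}

There are three main results. First, apart from a borderline case, the limits of finite-horizon equilibria are bubbly exactly when bubbles are necessary (Corollary \ref{cor:iff}). Backward induction eliminates bubbles that are merely possible. It leaves the total size of a necessary bubble unchanged.

Second, backward induction determines where a necessary bubble is located (Theorem \ref{thm:location}). When indices are not tied, the limiting price of housing in city $i$ is
\begin{equation*}
P_{it}=V_{it}+B_t\times Q_t(\text{city $i$ has the highest duration index}).
\end{equation*}
Here $V_{it}$ is the present value of rents, $B_t$ is the total bubble, and $Q_t$ is a risk-adjusted conditional probability that approaches the true one as rents become small relative to income. Money gets no share. Once growth prospects are known, one city takes the whole bubble, however small its initial rent. Until then, the bubble moves between cities with the news.

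Third, the index dates the bust (Theorem \ref{thm:bust}). Let $\kappa$ be the highest index. In the unique equilibrium with horizon $T$, the total price-income ratio stays near its bubbly level until about date $\kappa T$, and then falls to nearly zero within a vanishing fraction of the horizon. During the boom, the share of each city in total housing value is close to the probability that this city outlasts the others. This also settles ties in the index.

The intuition is simplest without risk. Suppose that $R<g_i<G$. Near the last date housing is cheap, so the interest rate is close to $R$. Discounted at this rate, the final rent of city $i$ is worth a multiple of $(g_i/G)^t(g_i/R)^{T-t}$ times the income at date $t$. Going backward, this ratio grows, and it reaches order one near $t=\kappa_iT$, where $\kappa_i=\log(g_i/R)/\log(G/R)$. The city that gets there first absorbs the savings of the young and raises the interest rate to $G$ at all earlier dates. At the rate $G$, values no longer grow relative to income as we go backward, so the other cities never catch up. With risk, unlikely paths of high rent growth add to value, but only up to the point where buyers run out of income. The infimum over $\theta$ accounts for this bound. The main step in the proof is to locate the date at which values reach order one with an error much smaller than its random fluctuations, which are of order $\sqrt T$.

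These results select among equilibria. The unselected divisions of the bubble remain equilibria of the infinite-horizon economy, and the finite-horizon economies have no bubble in the strict sense. The selection does not require that the world literally end: it is the same if the era of low interest rates ends and the economy continues (\S\ref{subsec:ending}).

\subsection{Related literature}

The theory of rational bubbles goes back to \citet{Samuelson1958} and \citet{Tirole1985}, and its limits were established by \citet{Tirole1982} and \citet{SW1997}. \citet[\S7]{Wilson1981} gave an example with a dividend-paying asset and no fundamental equilibrium. \citet{HTJPE} proved the general Bubble Necessity Theorem, and \citet{HTPNAS} treated land under aggregate risk. \citet{BLP2025} and \citet{PT2025} study the whole set of equilibria when there is one dividend-paying asset.

With several assets, the division of the bubble is indeterminate in \citet[\S5]{Tirole1985}, \citet[\S5.1]{HTHousing}, and \citet[\S6.2]{HTReal}. The closest result on location that we know is Corollary 2 of \citet{HK2026}. In their model, some of the bubble must stay on technology equity, because innovation and growth would otherwise stop, while other assets may carry bubbles too. Their conclusion needs no selection, but it relies on a feedback from prices to growth. We have no such feedback, and we determine the share of every asset. \citet{HTInject} select an equilibrium of a pure bubble model by giving a small dividend to the bubble asset. Our question arises when several assets already pay dividends.

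Truncating the horizon is the standard way to prove existence \citep{BS1980,Wilson1981,HTJPE}. Together with the Bubble Necessity Theorem, it already implies that limits of truncated equilibria can be bubbly. The view of a bubble as a payoff that has escaped to infinity is due to \citet{GL1997}. Our contribution is to compute which payoffs escape, which gives the index, the pricing formula, and the date of the bust. Models of bubbles that end in finite time usually rely on asymmetric information \citep{AMP1993,AB2003,AD2026}, whereas all information here is public. Bubbles that respond to dividends appear in \citet{FO1991} as one family of solutions among many. \citet{PV2006} show that uncertainty about growth raises fundamental values, and \citet{Martin2012} shows that unlikely paths govern the value of long-dated claims.

On the technical side, $\lambda_i$ has the form of the speed of a traveling front or a branching random walk \citep{Biggins1976,DS1988}. We borrow from that literature the combination of exponential tilting with the small deviation theorem of \citet{Mogulskii1974}, as used by \citet{GHS2011}. The use of a contraction in log prices goes back to \citet{Lucas1972}.

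\section{Model}\label{sec:model}

\subsection{Primitives}

Dates are $t=0,1,\dotsc$. Public information is a filtration $\{\cF_t\}$, where $\cF_0$ is trivial and each $\cF_t$ is generated by finitely many events of positive probability, called \emph{histories}. We write $\E_t$ and $\Prob_t$ for expectation and probability conditional on $\cF_t$. Prices and quantities are adapted.

\paragraph{Commodities, assets, and endowments}

Each generation lives for two periods. At date $t$ the young receive $e_t^y=e_1G^t$ units of a perishable good and the old receive $e_t^o=e_2G^t$, where $G>1$ and $e_1,e_2>0$. Let $w=e_2/e_1$. Each city $i=1,\dots,n$ has one unit of durable housing, which yields one unit of local housing service per period. Asset $i=0$ is fiat money, also in unit supply. The initial old own all assets and consume their wealth.

\paragraph{Preferences}

Generation $t$ chooses positive consumption and housing services to maximize
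\begin{equation}
\E_t\,u(c(c_t^y,c_{t+1}^o))+\sum_{i=1}^nm_{it}u(h_{it}),\qquad u(x)=\frac{x^{1-\gamma}}{1-\gamma},\quad 0<\gamma<1. \label{eq:utility}
\end{equation}
Here $c$ aggregates consumption over the life cycle and $m_{it}>0$ is the attractiveness of city $i$. With one city, constant $m$, and no money, this is the model of \citet{HTHousing}.

\paragraph{Markets}

Let $P_{it}\ge0$ be the price of asset $i$ net of its current rent $r_{it}$, with $r_{0t}=m_{0t}=0$. An agent with portfolio $(x_{0t},\dots,x_{nt})\in\R^{n+1}$ faces the constraints
\begin{equation}
c_t^y+\sum_{i=0}^nP_{it}x_{it}+\sum_{i=1}^nr_{it}h_{it}\le e_t^y,\qquad
c_{t+1}^o\le e_{t+1}^o+\sum_{i=0}^n(P_{i,t+1}+r_{i,t+1})x_{it}. \label{eq:budget}
\end{equation}

\subsection{Assumptions}

\begin{asmp}[Composite consumption]\label{asmp:c}
The function $c:\R_{++}^2\to\R_{++}$ is twice continuously differentiable and homogeneous of degree 1, with $c_y,c_z>0$, $c_{yy},c_{zz}<0$, and $c_y(0,z)=c_z(y,0)=\infty$. The elasticity of intertemporal substitution $\varepsilon=c_yc_z/(cc_{yz})$ satisfies $1/2\le\varepsilon\le1/\gamma$ everywhere.
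\end{asmp}

The first sentence is Assumption 3 of \citet{HTHousing} and implies that $c$ is concave. The lower bound on $\varepsilon$ is a global sufficient condition for their local determinacy condition. The upper bound says that consumption when young and consumption when old are complements in expected utility. Cobb--Douglas $c$ satisfies both.

Define trend rent growth by $g_{i,t+1}=G^\gamma m_{i,t+1}/m_{it}$ for $i\ge1$. This is the growth rate of the rent when all consumption grows at rate $G$.

\begin{asmp}[Rent growth]\label{asmp:g}
There is a random \emph{scenario} $\nu$ with finitely many values, each of positive probability. Each value is a finitely supported distribution on $\R_{++}^n$.
\begin{enumerate*}
\item Conditional on $\cF_t$ and $\nu$, the vector $(g_{1,t+1},\dots,g_{n,t+1})$ has distribution $\nu$.
\item The scenario is $\cF_N$-measurable for an almost surely finite stopping time $N$.
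\item In each scenario, $\mu_i\coloneqq\log G-\E_\nu\log g_i>0$ for every city $i$.
\end{enumerate*}
\end{asmp}

Shocks may be arbitrarily correlated across cities. Before the scenario is revealed at date $N$, agents learn about it from rents and from any other public signals. Rents may outgrow income for any length of time, but by (iii) they do not do so in the long run.

\subsection{Equilibrium and housing bubbles}

\begin{defn}
An \emph{equilibrium} is a process of prices and rents at which $x_{it}=h_{it}=1$, with the consumption that exhausts the budget \eqref{eq:budget}, maximizes \eqref{eq:utility} at every history.
\end{defn}

Let $v(y,z)=u(c(y,z))$, and divide by the income of the young:
\begin{equation*}
s_{it}=\frac{P_{it}+r_{it}}{e_t^y},\qquad \rho_{it}=\frac{r_{it}}{e_t^y},\qquad d_{it}=m_{it}(e_t^y)^{\gamma-1}.
\end{equation*}
Then $d_{i,t+1}=d_{it}g_{i,t+1}/G$ for $i\ge1$. For these variables, and for prices and bubbles, omitting $i$ means summing over assets. The objective is concave and $v$ is homogeneous of degree $1-\gamma$. By the first-order conditions, equilibria therefore correspond exactly to processes $s_{it}\ge0$ with $s_t<1$ that satisfy
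\begin{equation}
s_{it}=\rho_{it}+\E_t[M_{t+1}s_{i,t+1}],\qquad \rho_{it}=\frac{d_{it}}{\E_tv_y},\qquad M_{t+1}\coloneqq\frac{Gv_z}{\E_tv_y}, \label{eq:euler}
\end{equation}
where $v_y,v_z$ are evaluated at $(1-s_t,G(w+s_{t+1}))$.

Let $Z_{t,k}=M_{t+1}\dotsm M_k$ be the growth-adjusted stochastic discount factor, with $Z_{t,t}=1$. The \emph{fundamental value} and the \emph{bubble} of asset $i$ are
\begin{equation}
V_{it}=e_t^y\sum_{k>t}\E_t[Z_{t,k}\rho_{ik}],\qquad
B_{it}=P_{it}-V_{it}=e_t^y\lim_{k\to\infty}\E_t[Z_{t,k}s_{ik}]\ge0, \label{eq:VB}
\end{equation}
where the last equality follows by iterating \eqref{eq:euler}. An equilibrium is \emph{bubbly} if the total bubble at date 0 is positive. Otherwise there is no bubble at any history, and the equilibrium is \emph{fundamental}.

Now suppose that no generation is born after date $T$. At date $T+1$ there are neither tenants nor buyers, and the last generation consumes its endowment.

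\begin{defn}
A \emph{$T$-equilibrium} is a nonnegative solution of \eqref{eq:euler} for $t\le T$ with $s_t<1$ and $s_{i,T+1}=0$ for all $i$. A \emph{limit equilibrium} is a limit, history by history, of $T$-equilibria along a sequence $T\to\infty$.
\end{defn}

\begin{lem}[Backward induction]\label{lem:backward}
Under Assumptions \ref{asmp:c} and \ref{asmp:g}, there is a unique $T$-equilibrium for each $T$. A limit equilibrium exists, and every limit equilibrium is an equilibrium.
\end{lem}

We write $P_{it}^T$ for prices in the $T$-equilibrium. Proofs not given in the text are in Appendix \ref{sec:proof}.

\section{Housing prices in the long run}\label{sec:longrun}

\subsection{The duration index}

The autarky interest rate is $R=(c_y/c_z)(1,Gw)$. If $R<G$, there is a unique $s^*\in(0,1)$ with
\begin{equation}
\frac{c_y}{c_z}(1-s^*,G(w+s^*))=G, \label{eq:sstar}
\end{equation}
because the left side increases from $R$ to $\infty$ as $s^*$ goes from 0 to 1. This is the bubbly steady state of \citet{HTHousing}. In each scenario, define
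\begin{equation}
\lambda_i=\inf_{0<\theta\le1}\frac1\theta\log\left(\frac GR\,\E_\nu\big[(g_i/G)^\theta\big]\right),\qquad
\kappa_i=\frac{\lambda_i^+}{\lambda_i^++\mu_i},\qquad \kappa=\max_{1\le i\le n}\kappa_i. \label{eq:index}
\end{equation}
Thus $0\le\kappa<1$. If $R\le G$, letting $\theta\downarrow0$ shows that $-\infty\le\lambda_i\le-\mu_i<0$. Hence $\kappa>0$ implies $R<G$. If $R<G$, the minimand diverges as $\theta\downarrow0$, so the infimum is attained.

If $g_i\le G$ surely and $\E_\nu g_i>R$, then $(g_i/G)^\theta\ge g_i/G$, so the minimizer is $\theta=1$ and
\begin{equation}
\lambda_i=\log(\E_\nu g_i/R). \label{eq:simple}
\end{equation}
Without risk, $\kappa_i>0$ is the familiar necessity condition $R<g_i<G$.

\subsection{Aggregate determinacy and bubble substitution}

We first record how much the equilibrium conditions determine without any selection.

\begin{prop}[The set of equilibria]\label{prop:set}
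Let Assumptions \ref{asmp:c} and \ref{asmp:g} hold, and let $\kappa>0$ in every scenario.
\begin{enumerate}
\item All equilibria have the same allocation, rents, discount factor, fundamental values, and total bubble $B_t$.
\item The limit $Z_{t,\infty}=\lim_{k}Z_{t,k}$ exists almost surely and in $L^1$ and is positive. Moreover $B_t=s^*e_t^y\,\E_tZ_{t,\infty}>0$.
\item Let $Q$ be the probability measure with density $Z_{0,\infty}/\E Z_{0,\infty}$. The equilibrium prices are exactly the processes $P_{it}=V_{it}+\Pi_{it}B_t$, where $\Pi_{0t},\dots,\Pi_{nt}$ are nonnegative $Q$-martingales that sum to 1.
\item There are $C,\alpha>0$ such that, at every history and for every event $A$,
\begin{equation*}
|B_t/e_t^y-s^*|+|Q_t(A)-\Prob_t(A)|\le Cd_t^\alpha.
\end{equation*}
Almost surely, $d_t\to0$ at an exponential rate.
\end{enumerate}
\end{prop}

By (iii), the bubble can be placed on any city or on money, and it can move in response to any signal, whether or not the signal says anything about rents.

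\subsection{Location of the bubble}

In each scenario with $\kappa>0$, let $I=\{i\ge1:\kappa_i=\kappa\}$ be the set of leading cities. Typically there is only one. To cover cities that are identical ex ante, we allow ties as long as shocks can break them.

\begin{asmp}[Ties]\label{asmp:tie}
In each scenario with $\kappa>0$, and for any distinct $i,j\in I$, the variable $(\log g_i)/\mu_i-(\log g_j)/\mu_j$ has positive variance.\footnote{Cities with proportional $m_{it}$ have proportional prices in every $T$-equilibrium and can be merged into one.}
\end{asmp}

Let $(\xi_i)_{i\in I}$ be a centered Gaussian vector with the same covariance matrix as $((\log g_i)/\mu_i)_{i\in I}$ under $\nu$. For $i\in I$, let $\pi_i(\nu)$ be the probability that $\xi_i$ is its largest coordinate. For all other assets, including money, let $\pi_i(\nu)=0$. Under Assumption \ref{asmp:tie} these weights sum to 1. If there is a single leading city, its weight is 1.

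\begin{thm}[Location of the bubble]\label{thm:location}
Let Assumptions \ref{asmp:c}--\ref{asmp:tie} hold.
\begin{enumerate}
\item\label{item:fund} If $\lambda_i<0$ for every city in every scenario, then every limit equilibrium is fundamental.
\item\label{item:bub} If $\kappa>0$ in every scenario, then the limit equilibrium is unique. For every asset and at every history,
\begin{equation}
\lim_{T\to\infty}P_{it}^T=V_{it}+B_t\,\E_t^Q[\pi_i(\nu)], \label{eq:formula}
\end{equation}
where $V_{it}$, $B_t$, and $Q$ are as in Proposition \ref{prop:set}. If each scenario has a single leading city, the bubble on city $i$ is $B_t\,Q_t(\kappa_i=\kappa)$.
\end{enumerate}
\end{thm}

Formula \eqref{eq:formula} has three implications. First, the weights $\pi_i(\nu)$ do not depend on the initial levels $m_{i0}$. The bubble is not shared in proportion to rents or to fundamental values.

Second, both growth and risk attract the bubble. The function $x\mapsto e^{\theta x}$ is increasing and convex, so a first-order increase or a mean-preserving spread of $\log g_i$ weakly raises $\lambda_i$ without raising $\mu_i$.

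Third, local bubbles grow and burst without sunspots. By Proposition \ref{prop:set}(iv), in the absence of ties the bubble on city $i$ satisfies
\begin{equation*}
B_{it}/e_t^y=s^*\,\Prob_t(\kappa_i=\kappa)+O(d_t^\alpha).
\end{equation*}
News about which city leads can therefore move prices by a sizable fraction of income, even when all rents and fundamental values are negligible. By date $N$ every local bubble but one has burst, although the total bubble persists.

The next corollary also covers economies in which $\kappa>0$ in some scenarios only.

\begin{cor}[Exactly the necessary bubbles survive]\label{cor:iff}
Let Assumptions \ref{asmp:c} and \ref{asmp:g} hold. Let $\bar\lambda$ be the maximum of $\lambda_i$ over cities and scenarios, and suppose $\bar\lambda\neq0$. The following are equivalent:
\begin{enumerate*}
\item some limit equilibrium is bubbly,
\item every equilibrium is bubbly,
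\item $\bar\lambda>0$.
\end{enumerate*}
\end{cor}

\begin{proof}
Lemma \ref{lem:backward} shows that (ii) implies (i). Theorem \ref{thm:location}\ref{item:fund}, in which Assumption \ref{asmp:tie} is vacuous, shows that (i) implies (iii). If $\bar\lambda>0$, take a history at which a scenario with $\kappa>0$ has been revealed. Proposition \ref{prop:set} applies to the economy starting there. So in every equilibrium $B_t>0$ at that history, and $B_0>0$ by \eqref{eq:VB}.
\end{proof}

\section{Booms, busts, and phase transitions}\label{sec:phase}

\subsection{Dynamics with a finite horizon}

Theorem \ref{thm:location} fixes the date and lets the horizon grow. We now follow the $T$-equilibrium to its end. For each city, let
\begin{equation}
X_{it}=\log d_{it}+\lambda_i^+(T-t), \label{eq:X}
\end{equation}
and let $\tau_i$ be the first date $t\le T$ with $X_{it}\le0$, or $T$ if there is none. Without risk and with $g_i>R$, the number $e^{X_{it}}$ is the ratio of the discounted final rent to current income that appeared in the introduction. Let $\tau=\max_i\tau_i$, and call the first city $W$ with $\tau_W=\tau$ the \emph{winner}. These objects depend on $T$ and on the exogenous shocks, but not on prices.

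\begin{thm}[Boom and bust]\label{thm:bust}
Let Assumptions \ref{asmp:c}--\ref{asmp:tie} hold, and let $\kappa>0$ in every scenario. Let $t_T\to\infty$ be integers with $t_T\le\sqrt T$. As $T\to\infty$, the following hold.
\begin{enumerate}
\item\label{item:date} Conditional on $\nu$, the variable $(\tau-\kappa T)/\sqrt T$ converges in distribution to $(1-\kappa)\sqrt\kappa\max_{i\in I}\xi_i$, and the probability that $W=i$ converges to $\pi_i(\nu)$.
\item\label{item:boom} For every city $i$,
\begin{equation*}
\max_{t_T\le t\le\tau-T^{2/5}}\left|\frac{P_{it}^T}{e_t^y}-s^*\,\Prob_t(W=i)\right|\to0\quad\text{in probability}.
\end{equation*}
\item\label{item:bust} $\displaystyle\max_{\tau+T^{2/5}\le t\le T}P_t^T/e_t^y\to0$ in probability.
\end{enumerate}
\end{thm}

During the boom, housing in city $i$ is priced like a bet that $i$ is the winner. Rents become exponentially small relative to income, so the price-rent ratio of the winner becomes exponentially large. The boom ends about $(1-\kappa)T$ periods before the economy does, with no change in preferences, income growth, or the distribution of shocks. The bust is a fall in price relative to income. It is foreseen, and agents hold housing through it because the interest rate falls as well. The exponent $2/5$ is chosen for convenience; what matters is that it is below $1/2$.

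\subsection{Phase transitions}

With one city and constant $m$, we have $g=G^\gamma$ and
\begin{equation*}
\kappa=\frac{\log(G^\gamma/R)}{\log(G/R)}\quad\text{if }R<G^\gamma,\qquad \kappa=0\quad\text{otherwise}.
\end{equation*}
As the young become richer and $R$ falls, \citet{HTHousing} find two transitions. Bubbles become possible at $R=G$ and necessary at $R=G^\gamma$. Under backward induction, bubbles appear only at the second. There the long-run size of the bubble jumps from 0 to $s^*$, while its duration $\kappa$ rises continuously from 0. Their bubbly numerical example has $c=\sqrt{yz}$, $\gamma=1/2$, $G=1.1$, and $w=95/105$, which gives $\kappa\approx0.52$.

With several cities there are further transitions, at which the whole bubble changes location.

\begin{exmp}\label{exmp:two}
Let $G=2$, and let there be one scenario. City 1 has $g_1=1.45$. City 2 has $g_2\in\{1,2\}$ with equal probabilities. If $R>1.5$, taking $\theta=1$ in \eqref{eq:index} shows that both $\lambda_i$ are negative, so there is no bubble in the limit. If $R<1.5$, we use \eqref{eq:simple} and the fact that $\kappa_i$ increases with $\lambda_i^+/\mu_i$. City 2 leads when
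\begin{equation*}
\frac{\log(1.5/R)}{\log\sqrt2}>\frac{\log(1.45/R)}{\log(2/1.45)},
\end{equation*}
that is, when $R>\hat R\approx0.937$. So city 2 carries the entire bubble for $\hat R<R<1.5$, and city 1 carries it for $R<\hat R$. Since $\sqrt2<1.45$, the rent ratio $r_{2t}/r_{1t}=m_{2t}/m_{1t}$ tends to 0 almost surely in both cases. The bubble therefore need not go to the asset with the fastest realized rent growth. When $R<\hat R$, it does not go to the asset with the fastest expected rent growth either.
\end{exmp}

\section{Discussion and extensions}\label{sec:extension}

\subsection{A temporary era of low interest rates}\label{subsec:ending}

The results do not depend on assets being worthless at date $T+1$. It is enough that terminal prices are bounded multiples of trend rents.

\begin{prop}[Other endings]\label{prop:ending}
Fix $K\ge0$. Theorems \ref{thm:location} and \ref{thm:bust} remain true if, for each $T$, the $T$-equilibrium is replaced by any nonnegative solution of \eqref{eq:euler} for $t\le T$ with $s_t<1$ for $t\le T+1$ and
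\begin{equation}
s_{i,T+1}\le Kd_{i,T+1}\quad\text{for all }i. \label{eq:terminal}
\end{equation}
\end{prop}

For example, let the economy continue forever, but give the generations born after $T$ a higher old-age income. Suppose their autarky interest rate $R'$ exceeds $G$ and every $\E_\nu g_i$. Lemma \ref{lem:step}\ref{item:upper} gives $M_{t+1}\le G/R'<1$ and $\rho_{it}\le Cd_{it}$ for $t>T$. Every equilibrium is then fundamental, and
\begin{equation*}
s_{i,T+1}\le Cd_{i,T+1}\sum_{k\ge0}\Big(\max_\nu\E_\nu g_i/R'\Big)^k
\end{equation*}
for each city, so \eqref{eq:terminal} holds. Our theorems thus describe \emph{all} equilibria of an economy whose interest rate is low for a long but finite time.

In the numerical exercise of \citet[\S4.2]{HTHousing}, prices fall when agents learn that the young will become poor ten periods later. Proposition \ref{prop:ending} describes news about a distant reversal. In their necessity regime, its effect on current prices vanishes as the reversal recedes. In the interior of their possibility regime, prices approach those of a fundamental equilibrium however distant the reversal is.

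Some restriction like \eqref{eq:terminal} is unavoidable, since any equilibrium can be reproduced by using its own prices as terminal values.

\subsection{Long leases}

\citet{GMS2016} measure a bubble by the gap between the price of a freehold and that of a very long lease, and they find no such gap in the United Kingdom and Singapore. This measure makes sense with a finite horizon too. In the $T$-equilibrium, a lease that expires at $T'\le T$ has price $e_t^y\sum_{k=t+1}^{T'}\E_t[Z_{t,k}\rho_{ik}]$.

\begin{prop}[Leases]\label{prop:lease}
Under the assumptions of Theorem \ref{thm:location}\ref{item:bub}, let $T'\to\infty$ with $\limsup T'/T<1$. At every history, the price of the lease on city $i$ converges to $V_{it}$, and the gap between the freehold and the lease converges to $B_t\,\E_t^Q[\pi_i(\nu)]$.
\end{prop}

For large $T$, even a lease covering 99 percent of the horizon is cheaper than the freehold by almost the full amount of the limiting bubble. Once the scenario is known, however, the gap vanishes in every city that does not lead. Its absence in one market therefore does not rule out a bubble in the economy.

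\subsection{Other economies}

One part of the selection requires no assumptions on preferences, demography, technology, or the way in which bubbles are ruled out.

\begin{prop}[Dominated assets]\label{prop:general}
For each $T$, let $q_t^T>0$ be a state price deflator and $D_{it}^T\ge0$ be dividends, with prices satisfying $q_t^TP_{it}^T=\sum_{k>t}\E_t[q_k^TD_{ik}^T]$. Suppose that deflators, dividends, and prices converge to finite limits at every history, and that the limiting deflator is positive. Suppose that $D_{it}^T\le\delta_tD_{jt}^T$ for all $t$ and $T$, where the constants $\delta_t$ converge to $\delta<\infty$. Then the bubbles in the limit satisfy $B_{it}\le\delta B_{jt}$.
\end{prop}

\begin{proof}
We have $\E_t[q_k^TP_{ik}^T]\le(\sup_{k'>k}\delta_{k'})\,\E_t[q_k^TP_{jk}^T]$. Both expectations are finite sums. Let $T\to\infty$ and then $k\to\infty$.
\end{proof}

Thus an asset whose dividends become uniformly negligible relative to those of another asset receives no bubble. Example \ref{exmp:two} shows that almost sure negligibility is not enough, which is why Theorem \ref{thm:location} needs the index.

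\section{Concluding remarks}

A necessary bubble is a limit of ordinary present values, and taking this limit tells us which asset carries the bubble and how long the boom lasts. The resulting theory makes cross-sectional predictions that bubble necessity alone cannot make. Overvaluation should be concentrated in a few assets with high or uncertain rent growth. It should respond to news about their rank, and gains in one bubbly asset should be offset by losses in others.

Several questions remain. We have not treated the borderline case $\bar\lambda=0$, and we do not claim that the limit is unique when it is fundamental. The explicit index relies on two-period lives, riskless endowments, and conditionally independent growth shocks. We do not know the corresponding index with long lives or capital accumulation.

\appendix

\section{Proofs}\label{sec:proof}

Throughout, $a=G/R$. A \emph{$T$-path} is a nonnegative solution of \eqref{eq:euler} for $t\le T$ with $s_t<1$ for $t\le T+1$ and no other terminal condition. Every equilibrium is a $T$-path for every $T$. On a $T$-path, $Z_{t,k}s_k$ is a supermartingale in $k$. We prove the theorems for $T$-paths satisfying \eqref{eq:terminal}, which also proves Proposition \ref{prop:ending}. On such paths money has price zero.

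The letter $C\ge1$ denotes a constant that may change from line to line. It depends only on the primitives and $K$, and not on $T$, the date, the history, or the path.

\subsection{Proof of lemmas}

Fix a history. Summing \eqref{eq:euler} over assets gives
\begin{equation}
s\,\E v_y=d+G\,\E[v_zs'], \label{eq:one}
\end{equation}
where $s'$ is a function on the successor histories, and derivatives are evaluated at $(y,z)=(1-s,G(w+s'))$. Write $M=Gv_z/\E v_y$ and $\rho=d/\E v_y$.

\begin{lem}[One period]\label{lem:step}
For any $d\ge0$ and any $s'$ with values in $[0,1]$, equation \eqref{eq:one} has a unique solution $s=\Phi(d,s')\in[0,1)$. It is bounded away from 1 by an amount that depends only on $d$ and the primitives. Moreover:
\begin{enumerate}
\item\label{item:upper} $0<M\le a$ and $\E v_y\ge v_y(1,Gw)$.
\item\label{item:rent} $\rho\ge\min\{1,d\}/C$.
\item\label{item:small} If $s\le1/2$, then $M\ge ae^{-C(s+s')}$.
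\item\label{item:grow} If $a>1$, there is a constant $\us\in(0,s^*)$ such that $s\ge\min\{\us,\sqrt a\min s'\}$.
\item\label{item:contract} If $a>1$ and $s',\tilde s'\ge\us$, then with $\chi=1/(1+\gamma\us)<1$,
\begin{equation*}
|\log\Phi(d,s')-\log\Phi(\tilde d,\tilde s')|\le\chi\max|\log s'-\log\tilde s'|+C|d-\tilde d|.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=1/\varepsilon\in[\gamma,2]$ and $\phi=zc_z/c\in(0,1)$. Differentiate $v_y=c^{-\gamma}c_y$ and $v_z=c^{-\gamma}c_z$, and use $c_{yz}=\sigma c_yc_z/c$ and Euler's theorem. This gives
\begin{equation}
\frac{zv_{yz}}{v_y}=(\sigma-\gamma)\phi\ge0,\quad
-\frac{zv_{zz}}{v_z}=\sigma(1-\phi)+\gamma\phi\in(0,2],\quad
-yv_{yy}=\gamma v_y+zv_{yz}. \label{eq:v}
\end{equation}
Hence $v_y$ is nondecreasing and $v_z$ is nonincreasing in both $s$ and $s'$. This gives \ref{item:upper}. It also shows that $(d+G\E[v_zs'])/\E v_y$ is a nonnegative, continuous, nonincreasing function of $s$. This function is at most
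\begin{equation*}
\frac{d+Gv_z(1,Gw)}{v_y(1-s,Gw)},
\end{equation*}
which tends to 0 as $s\uparrow1$ by the Inada condition. Existence, uniqueness, and the bound away from 1 follow.

\ref{item:rent} Choose $\bar s\in(1/2,1)$ with $Gv_z(1,Gw)/v_y(1-\bar s,Gw)\le1/4$. If $s\ge\bar s$, then $M\le1/4$ and $\rho=s-\E[Ms']\ge1/4$. If $s\le\bar s$, then $\rho\ge d/v_y(1-\bar s,G(w+1))$.

\ref{item:small} On $[0,1/2]\times[0,1]$, the functions $v_y$ and $v_z$ of $(s,s')$ are positive and continuously differentiable. Hence $M\ge1/C$, and $s\ge\E[Ms']$ gives
\begin{equation}
\E s'\le Cs. \label{eq:Es}
\end{equation}
Also $v_z\ge v_z(1,Gw)e^{-C(s+s')}$ and $v_y\le v_y(1,Gw)(1+C(s+s'))$. By \eqref{eq:Es}, $\E v_y\le v_y(1,Gw)e^{Cs}$, and the claim follows.

\ref{item:grow} Fix a constant $C_0$ that works in both \ref{item:small} and \eqref{eq:Es}. Choose $0<\us<\min\{s^*,1/2\}$ with $C_0\us\le e^{-C_0}$ and $e^{(C_0+C_0^2)\us}\le\sqrt a$. Suppose $s<\us$, and let $x_0=\min s'$, so that $x_0\le C_0\us$ by \eqref{eq:Es}. The function $xe^{-C_0x}$ is quasi-concave, so on $[x_0,1]$ it is at least $\min\{x_0e^{-C_0x_0},e^{-C_0}\}=x_0e^{-C_0x_0}$. Therefore
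\begin{equation*}
s\ge\E[Ms']\ge ae^{-C_0s}x_0e^{-C_0x_0}\ge\sqrt a\,x_0.
\end{equation*}

\ref{item:contract} Write \eqref{eq:one} as $\E H(s,s')=d$ with $H=sv_y-Gs'v_z$. Let $F=sv_y+Gss'v_{yz}$. Since $y\le1$, $z\ge Gs'$, and $\gamma<1$, the last identity in \eqref{eq:v} gives
\begin{equation*}
sH_s=F-s^2v_{yy}\ge(1+\gamma s)F.
\end{equation*}
The second identity gives $|1+Gs'v_{zz}/v_z|\le1$, so
\begin{equation*}
|s'H_{s'}|=\big|Gss'v_{yz}-Gs'v_z(1+Gs'v_{zz}/v_z)\big|\le Gss'v_{yz}+Gs'v_z.
\end{equation*}
By \eqref{eq:one}, $\E|s'H_{s'}|\le\E F$. If $s'\ge\us$, then $s\ge\us$ by \ref{item:grow}. By the implicit function theorem, the absolute partial derivatives of $\log\Phi$ with respect to the coordinates of $\log s'$ sum to $\E|s'H_{s'}|/\E[sH_s]\le\chi$. The derivative with respect to $d$ is $1/\E[sH_s]\le1/(\us\,v_y(1,Gw))$. Integrate along the segment from $(d,\log s')$ to $(\tilde d,\log\tilde s')$.
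\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:backward}]
Starting from $s_{T+1}=0$, the recursion $s_t=\Phi(d_t,s_{t+1})$ determines the totals. These determine $M_{t+1}$ and $\rho_{it}$, and then \eqref{eq:euler} determines each $s_{it}$. The resulting $s_{it}$ sum to $s_t$ by \eqref{eq:one}.

There are countably many histories, and at each one $s_t$ is bounded away from 1 uniformly over $T$-paths with $T\ge t$. By a diagonal argument, any sequence of $T$-paths with $T\to\infty$ has a subsequence that converges at every history. Equation \eqref{eq:euler} involves finitely many histories, so it holds in the limit.
\end{proof}

For each city and scenario, choose $\theta_i\in(0,1]$ as follows. If $\lambda_i\ge0$, then $R<G$, and we take a minimizer in \eqref{eq:index}. If $\lambda_i<0$, we take any point at which the minimand is negative. Then
\begin{equation}
a\,\E_\nu[(g_i/G)^{\theta_i}]\le e^{\theta_i\lambda_i^+}, \label{eq:theta}
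\end{equation}
with equality if $\lambda_i\ge0$ and strict inequality otherwise. For $t\le T'\le T$, let
\begin{equation}
L_{it}=\sum_{k=t}^{T'}\E_t[Z_{t,k}\rho_{ik}] \label{eq:L}
\end{equation}
be the normalized value of a lease that includes the current rent.

\begin{lem}[Upper bound]\label{lem:upper}
On a $T$-path satisfying \eqref{eq:terminal} with $T\ge1$, at any history with $N\le t\le T$ we have $s_{it}\le CTe^{\theta_iX_{it}}$ for every city. If also $t\le T'\le T$, then $L_{it}\le CTe^{\theta_i(X_{it}-\lambda_i^+(T-T'))}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:step}\ref{item:upper}, $Z_{t,k}\le a^{k-t}$ and $\rho_{ik}\le\min\{1,Cd_{ik}\}\le Cd_{ik}^{\theta_i}$. Likewise $s_{i,T+1}\le Cd_{i,T+1}^{\theta_i}$. At any history and for $t\le k\le T$, it follows that
\begin{equation}
\E[Z_{t,k}\rho_{ik}\mid\cF_t,\nu]\le Cd_{it}^{\theta_i}\big(a\,\E_\nu[(g_i/G)^{\theta_i}]\big)^{k-t}. \label{eq:strip}
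\end{equation}
The same bound holds for $k=T+1$ with $s_{i,T+1}$ in place of $\rho_{ik}$. If $N\le t$, conditioning on $\nu$ is redundant. Apply \eqref{eq:theta} and sum over $k$.
\end{proof}

The variable $X_{it}$ depends on the scenario through $\lambda_i$. Define the adapted process
\begin{equation*}
\bar X_t=\min_\nu\max_{1\le i\le n}X_{it},
\end{equation*}
where the minimum is over scenarios with positive probability given $\cF_t$. Let $J\ge1$ exceed the sum of the largest $|\log(g_i/G)|$ and the largest $\lambda_i^+$, over all cities, scenarios, and realizations. The set of possible scenarios shrinks over time, so at every successor of every history,
\begin{equation}
\bar X_{t+1}\ge\bar X_t-J,\qquad d_{t+1}\le e^Jd_t. \label{eq:J}
\end{equation}

The next lemma is the main estimate. It shows that the threshold $X_{it}=0$ in the upper bound is nearly sharp.

\begin{lem}[Lower bound]\label{lem:lower}
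For all large $T$ and on any $T$-path, if $t\le T$ and $\bar X_t\ge0$, then $s_t\ge e^{-CT^{1/3}}$.
\end{lem}

\begin{proof}
Fix the history and its most likely scenario $\nu$, which has conditional probability at least $1/C$. Choose a city with $X_{it}\ge0$ in this scenario, and evaluate $\lambda_i$, $\theta=\theta_i$, and $X_{ik}$ in this scenario throughout. If $\lambda_i\le0$, then $d_t\ge1$ and Lemma \ref{lem:step}\ref{item:rent} gives the claim. So assume $\lambda_i>0$.

Let $\zeta$ be the first date $k\in[t,T]$ with $s_k\ge1/T$, or $T$ if there is none. Since $\sum_{k=t}^{\zeta-1}(s_k+s_{k+1})\le3$, Lemma \ref{lem:step}\ref{item:small} gives $Z_{t,\zeta}\ge a^{\zeta-t}/C$. By optional stopping,
\begin{equation*}
s_t\ge\E_t[Z_{t,\zeta}s_\zeta]\ge C^{-1}\E[a^{\zeta-t}s_\zeta\mid\cF_t,\nu].
\end{equation*}
Let $\Delta_k=X_{ik}-X_{it}$. By equality in \eqref{eq:theta}, $a^{k-t}e^{\theta\Delta_k}$ is a positive martingale with mean 1, conditional on $\cF_t$ and $\nu$. Use its value at $T$ as the density of a new probability measure, with expectation $\tilde\E$. Then
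\begin{equation}
s_t\ge C^{-1}\tilde\E[e^{-\theta\Delta_\zeta}s_\zeta]. \label{eq:tilt}
\end{equation}

Under the new measure, $\Delta_k$ has independent and identically distributed increments with mean $\Lambda'(\theta)-\lambda_i$, where $\Lambda(\theta)=\log\E_\nu[(g_i/G)^\theta]$. The derivative of the minimand in \eqref{eq:index} at $\theta$ is $(\Lambda'(\theta)-\lambda_i)/\theta$. The mean increment is therefore nonpositive, and it is zero if $\theta<1$. Let $Y_k=\Delta_k-\tilde\E\Delta_k$. We have
\begin{equation*}
\Delta_k\le Y_k,\qquad (1-\theta)\Delta_k=(1-\theta)Y_k.
\end{equation*}

Consider the event that $|Y_k|\le T^{1/3}$ for all $k\in[t,T]$. On this event, if $s_\zeta\ge1/T$, the integrand in \eqref{eq:tilt} is at least $e^{-T^{1/3}}/T$. Otherwise $\zeta=T$. Since $d_{iT}=e^{X_{iT}}\ge e^{\Delta_T}$, Lemma \ref{lem:step}\ref{item:rent} shows that the integrand is then at least
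\begin{equation*}
C^{-1}\min\{e^{-\theta\Delta_T},e^{(1-\theta)\Delta_T}\}\ge C^{-1}e^{-T^{1/3}}.
\end{equation*}

It remains to bound the probability of the event. We use the following case of the theorem of \citet{Mogulskii1974}. Let a random walk start at 0 and have independent, identically distributed, bounded increments with mean zero and positive variance. Let $x_T\to\infty$ with $x_T^2/T\to0$, and let $p_T$ be the probability that the walk stays in $[-x_T,x_T]$ for $T$ steps. Then $(x_T^2/T)\log p_T$ has a finite limit. Take $x_T=T^{1/3}$. Our event involves at most $T$ steps, and there are only finitely many increment distributions, so its probability is at least $e^{-CT^{1/3}}$. If the variance is zero, the event is sure. The claim now follows from \eqref{eq:tilt}.
\end{proof}

From now on let $\ell=T^{3/8}$. When $a>1$, fix $\alpha\in(0,1)$ so small that
\begin{equation}
\chi e^{\alpha J}<1,\qquad \E_\nu[(g_i/G)^\alpha]<1\quad\text{for all cities and scenarios}. \label{eq:alpha}
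\end{equation}
The second requirement can be met because the derivative in $\alpha$ at 0 is $-\mu_i<0$.

\begin{lem}[The boom region]\label{lem:plateau}
Let $a>1$. For all large $T$ and on any $T$-path, if $t\le T-\ell$ and $\bar X_t\ge\ell$, then $s_t\ge\us$ and, at every successor history,
\begin{equation*}
|s_t-s^*|+|M_{t+1}-1|\le C(d_t^\alpha+T^{-2}).
\end{equation*}
\end{lem}

\begin{proof}
Let $h=\lfloor\ell/(3J)\rfloor$. By \eqref{eq:J}, every continuation of the history by at most $2h+1$ periods has a date $k\le T$ and $\bar X_k\ge0$. There $s_k\ge e^{-CT^{1/3}}$ by Lemma \ref{lem:lower}. Apply Lemma \ref{lem:step}\ref{item:grow} $h$ times. Since $3/8>1/3$, at every continuation by at most $h+1$ periods we obtain
\begin{equation*}
s_k\ge\min\{\us,a^{h/2}e^{-CT^{1/3}}\}=\us.
\end{equation*}
At these histories $\eta_k\coloneqq|\log(s_k/s^*)|\le\log(1/\us)$.

By \eqref{eq:sstar}, $\Phi(0,s^*)=s^*$. Thus for $t\le k\le t+h$,
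\begin{equation*}
\eta_k\le\chi\max\eta_{k+1}+Cd_k^\alpha,
\end{equation*}
where the maximum is over successors. For $d_k\le1$ this follows from Lemma \ref{lem:step}\ref{item:contract}, and for $d_k>1$ from the boundedness of $\eta_k$. Iterate $h$ times, starting at $t$ or at any successor, and use \eqref{eq:J}. Both $\eta_t$ and $\eta_{t+1}$ are at most
\begin{equation*}
Cd_t^\alpha\sum_{j\ge0}(\chi e^{\alpha J})^j+C\chi^h\le C(d_t^\alpha+T^{-2}).
\end{equation*}
This bounds $|s_t-s^*|$ and $|s_{t+1}-s^*|$. The functions $v_y$ and $Gv_z$ are equal at $(s,s')=(s^*,s^*)$ and are positive and Lipschitz nearby. This gives the bound on $|M_{t+1}-1|$ when $d_t^\alpha+T^{-2}$ is below a fixed constant. Otherwise the bound follows from $0<M_{t+1}\le a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:set}}

Take any equilibrium and fix a history. Since $\kappa>0$ in every scenario, $a>1$ and $\bar X_t$ grows linearly in $T$. Letting $T\to\infty$ in Lemma \ref{lem:plateau}, we obtain
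\begin{equation}
s_t\ge\us,\qquad |s_t-s^*|+|M_{t+1}-1|\le Cd_t^\alpha \label{eq:inf}
\end{equation}
at every history. For two equilibria, the supremum over histories of $|\log s_t-\log\tilde s_t|$ is thus finite. By Lemma \ref{lem:step}\ref{item:contract} it is at most $\chi$ times itself, so it is zero. This proves (i).

By the strong law of large numbers, $t^{-1}\log d_{it}\to-\mu_i$ almost surely for each city. So $d_t\to0$ exponentially. By \eqref{eq:inf} and $M_k>0$, almost surely $s_k\to s^*$ and $Z_{t,k}\to Z_{t,\infty}\in(0,\infty)$. A product of nonnegative factors $M_k$ is at least $1-\sum_k|M_k-1|$. Using $d_k^\alpha\le\sum_id_{ik}^\alpha$ and \eqref{eq:alpha}, we get
\begin{equation}
\E_t(1-Z_{t,\infty})^+\le C\sum_{k\ge t}\E_td_k^\alpha\le Cd_t^\alpha. \label{eq:Zlow}
\end{equation}

Let $b_t=B_t/e_t^y$ and $\beta_t=b_t-s^*\E_tZ_{t,\infty}$. Fatou's lemma and \eqref{eq:VB} give $\beta_t\ge0$. Since $b_t\le s_t<1$, the bounds \eqref{eq:inf} and \eqref{eq:Zlow} and Lemma \ref{lem:step}\ref{item:rent} give
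\begin{equation*}
\beta_t\le C\min\{1,d_t\}^\alpha\le C\rho_t^\alpha.
\end{equation*}
By construction, $\beta_t=\E_t[Z_{t,k}\beta_k]$ for all $k\ge t$. H\"older's inequality yields
\begin{equation*}
\beta_t\le C(\E_tZ_{t,k})^{1-\alpha}(\E_t[Z_{t,k}\rho_k])^\alpha.
\end{equation*}
The first expectation is at most $1/\us$, because $\E_t[Z_{t,k}s_k]\le1$. The second tends to 0, because its sum over $k$ is at most $s_t$. Hence $\beta_t=0$. By Scheff\'e's lemma, $Z_{t,k}s_k\to s^*Z_{t,\infty}$ in $L^1$. Since $Z_{t,k}\le Z_{t,k}s_k/\us$, the sequence $Z_{t,k}$ is uniformly integrable and converges in $L^1$ too. This proves (ii).

In any equilibrium, $b_{it}=B_{it}/e_t^y$ is nonnegative, sums to $b_t$, and satisfies $b_{it}=\E_t[M_{t+1}b_{i,t+1}]$. Conversely, given any such processes, $s_{it}=\rho_{it}+V_{it}/e_t^y+b_{it}$ sums to $s_t$ and solves \eqref{eq:euler}. By (ii), the one-step density of $Q$ is $M_{t+1}b_{t+1}/b_t$. So the condition on $b_{it}$ says that $b_{it}/b_t$ is a $Q$-martingale. This proves (iii).

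Finally, $\E_tZ_{t,\infty}\le s_t/s^*\le1+Cd_t^\alpha$. With \eqref{eq:Zlow}, this gives $\E_t|Z_{t,\infty}-1|\le Cd_t^\alpha$. Since $Q_t(A)=\E_t[Z_{t,\infty}\ind_A]/\E_tZ_{t,\infty}$, we have $|Q_t(A)-\Prob_t(A)|\le2\E_t|Z_{t,\infty}-1|$, and (iv) follows. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:location}\ref{item:fund}}

When every $\lambda_i$ is negative, the left side of \eqref{eq:theta} is at most some $\delta<1$ for all cities and scenarios. Take $t=0$ in \eqref{eq:strip}, average over scenarios, and sum over cities and over dates from $k$ to $T+1$. This gives $\E[Z_{0,k}s_k]\le C\delta^k$ for all $T\ge k$. For fixed $k$, the bound passes to any limit equilibrium. By \eqref{eq:VB}, that equilibrium is fundamental. \hfill\qedsymbol

\subsection{Proof of Theorems \ref{thm:location}\ref{item:bub} and \ref{thm:bust} and Proposition \ref{prop:lease}}

Fix $\epsilon>0$ such that $\kappa<1-\epsilon$ in every scenario, and let $T'=\lfloor(1-\epsilon)T\rfloor$. On the $T$-path, define $L_{it}$ by \eqref{eq:L}, and for $t\le T'$ let
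\begin{equation*}
f_{it}=s_{it}-L_{it}=\E_t[Z_{t,T'+1}s_{i,T'+1}]\ge0.
\end{equation*}
Then $Z_{t,k}f_{ik}$ is a martingale for $t\le k\le T'$.

\begin{step}
The dates $\tau_i$ and the winner.
\end{step}

Let $\cG_1$ be the event that
\begin{equation*}
|\log d_{ik}-\log d_{it}+\mu_i(k-t)|\le(\log T)\sqrt{k-t}
\end{equation*}
for all cities and all $0\le t<k\le T$. Conditional on $\nu$, the increments of $\log d_{it}$ are independent and bounded. By Hoeffding's inequality, $\Prob(\cG_1^c)\le CT^2e^{-(\log T)^2/C}\to0$.

Let $\omega_i=\lambda_i^++\mu_i>0$. On $\cG_1$ we have $X_{it}=\omega_i(\kappa_iT-t)+O(\sqrt T\log T)$ uniformly in $t\le T$, so
\begin{equation}
\tau_i=\kappa_iT+O(\sqrt T\log T). \label{eq:rough}
\end{equation}
For large $T$, it follows that $W\in I$ and $\tau<T'\le T-\ell$. Also $|X_{i\tau_i}|\le C$. Indeed, the increments of $X_{it}$ are bounded, and $\tau_i=0$ is possible only if $\lambda_i^+=0$, in which case $X_{i0}=\log d_{i0}$. Therefore, on $\cG_1$ and for all $t\le T$,
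\begin{equation}
|X_{it}-\omega_i(\tau_i-t)|\le C+(\log T)\sqrt{|\tau_i-t|}. \label{eq:local}
\end{equation}

For $i\in I$ we have $\omega_i=\mu_i/(1-\kappa)$. Setting $t=\lfloor\kappa T\rfloor$ in \eqref{eq:local} and using \eqref{eq:rough}, we find that on $\cG_1$,
\begin{equation*}
\tau_i-\kappa T=\frac{1-\kappa}{\mu_i}\sum_{k=1}^{\lfloor\kappa T\rfloor}(\log g_{ik}-\E_\nu\log g_i)+O(T^{1/4}\log^2T).
\end{equation*}
By the multivariate central limit theorem, $((\tau_i-\kappa T)/\sqrt T)_{i\in I}$ converges in distribution to $(1-\kappa)\sqrt\kappa\,(\xi_i)_{i\in I}$, conditional on $\nu$ and on any fixed history. By Assumption \ref{asmp:tie}, the $\xi_i$ are almost surely distinct. Hence for each fixed $t$,
\begin{equation}
\Prob(W=i\mid\cF_t,\nu)\to\pi_i(\nu). \label{eq:Wlim}
\end{equation}
This proves Theorem \ref{thm:bust}\ref{item:date}. Together with \eqref{eq:rough}, the same convergence shows that the event
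\begin{equation*}
\cG_2=\{\tau_j<\tau-2T^{2/5}\text{ for every city }j\neq W\}
\end{equation*}
has probability tending to 1.

\begin{step}
Just before the bust, the winner accounts for almost all value.
\end{step}

For an integer $t_0$ with $1\le t_0\le\sqrt T$, let
\begin{equation*}
A(t_0)=\Big\{N\le t_0,\ \sum_{k\ge t_0}d_k^\alpha\le1/t_0\Big\},\qquad \cG=A(t_0)\cap\cG_1\cap\cG_2.
\end{equation*}
The event $A(t_0)$ does not depend on $T$. Since $N<\infty$ and $d_k\to0$ exponentially almost surely, $\Prob(A(t_0))\to1$ as $t_0\to\infty$. Let $\zeta$ be the first date $t\in[t_0,T']$ with $\bar X_t<\ell+J$, or $T'$ if there is none. This is a stopping time.

We argue on $\cG$, for $T$ above a threshold that does not depend on $t_0$. For $t\ge t_0$ the scenario is known, so $\bar X_t=\max_iX_{it}$. By \eqref{eq:local},
\begin{equation}
X_{it}\ge T^{2/5}/C\ \text{ if }t\le\tau_i-T^{2/5},\qquad
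X_{it}\le-T^{2/5}/C\ \text{ if }t\ge\tau_i+T^{2/5}. \label{eq:sides}
\end{equation}
Since $2/5>3/8$, the first inequality for $i=W$ gives $\bar X_t\ge\ell+J$ for $t_0\le t\le\tau-T^{2/5}$. The second inequality and $\cG_2$ give $\bar X_\tau\le0$. Thus
\begin{equation*}
t_0<\tau-T^{2/5}<\zeta\le\tau<T'.
\end{equation*}
By \eqref{eq:J}, $\bar X_t\ge\ell$ for all $t\in[t_0,\zeta]$. Lemma \ref{lem:plateau} and the definition of $A(t_0)$ then give
\begin{equation}
|s_t-s^*|\le C/t_0,\qquad Z_{t,\zeta}\ge1-C/t_0\qquad(t_0\le t\le\zeta). \label{eq:flat}
\end{equation}

For each city $j\ne W$ we have $\zeta\ge\tau_j+T^{2/5}$, so $s_{j\zeta}\le1/T$ by \eqref{eq:sides} and Lemma \ref{lem:upper}. For the winner, $X_{W\zeta}<\ell+J$, $\lambda_W>0$, and $T-T'\ge\epsilon T$, so the same lemma gives $L_{W\zeta}\le1/T$. Money has price zero. Therefore $f_{W\zeta}\ge s^*-C/t_0$ on $\cG$.

Now take any history with $t_0\le t\le\zeta$. Use optional stopping, \eqref{eq:flat}, and the fact that $f_{i\zeta}\ge0$ outside $\cG$. For each city $i$,
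\begin{equation}
f_{it}=\E_t[Z_{t,\zeta}f_{i\zeta}]\ge s^*\,\Prob_t(W=i)-\Prob_t(\cG^c)-C/t_0. \label{eq:key}
\end{equation}

\begin{step}
Proof of Theorem \ref{thm:bust}\ref{item:boom} and \ref{item:bust}.
\end{step}

Let $t_0=t_T$, so that $\Prob(\cG^c)\to0$. On $\cG$, every $t\in[t_0,\tau-T^{2/5}]$ satisfies $t\le\zeta$. Since $P_{it}^T/e_t^y\ge f_{it}$, inequality \eqref{eq:key} bounds each price-income ratio from below. By \eqref{eq:flat} these ratios sum to at most $s^*+C/t_0$, and the probabilities $\Prob_t(W=i)$ sum to 1. Hence on $\cG$,
\begin{equation*}
\big|P_{it}^T/e_t^y-s^*\,\Prob_t(W=i)\big|\le n\,\Prob_t(\cG^c)+C/t_0.
\end{equation*}
By Doob's maximal inequality, $\max_{t\le T}\Prob_t(\cG^c)\to0$ in probability. This proves \ref{item:boom}. On $\cG$, if $\tau+T^{2/5}\le t\le T$, then \eqref{eq:sides} and Lemma \ref{lem:upper} give $s_t\le CTe^{-T^{2/5}/C}$. This proves \ref{item:bust}.

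\begin{step}
Proof of Theorem \ref{thm:location}\ref{item:bub} and Proposition \ref{prop:lease}.
\end{step}

In this step, a superscript $T$ marks the $T$-path, and variables without it are the aggregates and rents of Proposition \ref{prop:set}. By the proof of Lemma \ref{lem:backward}, every subsequence of the $T$-paths has a further subsequence that converges to an equilibrium. By Proposition \ref{prop:set}(i), the whole sequence therefore satisfies $s_k^T\to s_k$, $Z_{t,k}^T\to Z_{t,k}$, and $\rho_{ik}^T\to\rho_{ik}$ at every history.

Fix a history at date $t$. By Fatou's lemma,
\begin{equation}
\liminf_{T\to\infty}L_{it}^T\ge\rho_{it}+V_{it}/e_t^y. \label{eq:Llim}
\end{equation}
Fix $t_0>t$, and substitute \eqref{eq:key} at date $t_0$ into $f_{it}^T=\E_t[Z_{t,t_0}^Tf_{it_0}^T]$. Let $T\to\infty$, using \eqref{eq:Wlim} and $\Prob(\cG_1\cap\cG_2)\to1$. We obtain
\begin{equation*}
\liminf_{T\to\infty}f_{it}^T\ge\E_t\big[Z_{t,t_0}\big(s^*\pi_i(\nu)-\ind_{A(t_0)^c}-C/t_0\big)\big].
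\end{equation*}
Now let $t_0\to\infty$. Since $Z_{t,t_0}\to Z_{t,\infty}$ in $L^1$ and $\Prob(A(t_0))\to1$,
\begin{equation}
\liminf_{T\to\infty}f_{it}^T\ge s^*\E_t[Z_{t,\infty}\pi_i(\nu)]=\frac{B_t}{e_t^y}\,\E_t^Q[\pi_i(\nu)]. \label{eq:flim}
\end{equation}

Summed over cities, the right sides of \eqref{eq:Llim} and \eqref{eq:flim} add up to $s_t$. The sequences on the left add up to $s_t^T$, which converges to $s_t$. Hence each of these $2n$ sequences converges to its lower bound. Since $P_{it}^T/e_t^y=L_{it}^T-\rho_{it}^T+f_{it}^T$, this proves \eqref{eq:formula} for cities. For money both sides of \eqref{eq:formula} are zero.

We have also proved Proposition \ref{prop:lease} for $T'=\lfloor(1-\epsilon)T\rfloor$ and every small $\epsilon>0$. For any other maturities as in the proposition, \eqref{eq:Llim} still holds, and the matching upper bound follows because the value of a lease increases with its maturity. \hfill\qedsymbol

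\end{document}
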